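\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}

\title{Optimum Decoding Groups and the Exact Number of Time-Sharing Slots
in Multiple-Antenna Gaussian Multiple Access and Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

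\begin{abstract}
This paper characterizes the optimum transmission parameters of a $K$-user Gaussian multiple access channel (GMAC) with $N$ receive antennas, convex power constraints and a general rate objective. The optimality condition of Calabuig, Gohary and Yanikomeroglu determines the decoding order up to ties among certain weights, but it does not limit these ties. We strengthen it with a condition that limits the number of users among which the order must vary. Under a sum-power constraint, every point of the capacity region is achieved without time-sharing by decoding successive groups of at most $N^2$ users, however large $K$ is. It is also achieved by successive interference cancellation in $K-\lfloor(K-1)/N^2\rfloor$ time slots. Both numbers are optimal. More generally, we determine the exact worst-case number of slots for every convex, downward closed constraint on the users' powers. For the broadcast channel, we show that the two sum-power bounds hold under every convex constraint on the transmit covariance that allows the covariance to be reduced, and that the number of slots cannot be lowered when $K>N$.
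\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} Gaussian multiple access channel (GMAC) models an uplink in which $K$ users share one receiver with $N$ antennas. For fixed input covariance matrices, the achievable rates form a polymatroid whose corners are reached by successive interference cancellation (SIC)~\cite{TH}. To reach other points, the receiver can time-share decoding orders or decode groups of users jointly~\cite{Prasad}. Alternatively, the users can split their messages~\cite{RU}, which we do not consider. The cost of time-sharing is measured by the number of slots, and that of group decoding by the size of the largest group.

The joint choice of covariance matrices, orders and slot durations was studied by Calabuig, Gohary and Yanikomeroglu~\cite{CGY}. Their main theorem takes the negative gradient of the objective at the optimum as a weight vector. It states that each slot must maximize the corresponding weighted sum rate, and that this condition is sufficient for convex objectives. Users with different weights can therefore be decoded in a fixed order. Nothing is said about how many users have equal weights. Thus all $K!$ orders may remain candidates, and the number of slots is bounded only through Carath\'eodory's theorem: by $K+1$ in general, and by $K$ through the Fenchel--Eggleston refinement for connected sets~\cite[Sec.~II]{CGY}.

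The same ties arise in the Lagrangian methods of~\cite{MZC}. The recent solvers of~\cite{Umer} collect users with equal multipliers into clusters and enumerate the orders within each cluster, again with no bound on the cluster size. The closest result of a different kind is due to Yu and Rhee~\cite{YR}, who showed by counting dimensions that $N^2$ data streams suffice to achieve the sum capacity under a sum-power constraint. That count preserves the sum rate, but not a prescribed rate vector, for which all $K$ users may have to be active.

In this paper, we add a condition to the characterization in~\cite{CGY} and show that the resulting bound on time-sharing is exact. The proof selects an extreme point, in the manner of Pataki's rank bound~\cite{Pataki}, of the set of covariance matrices that support the optimum rate vector. The polymatroid constraints that are active at that point depend on only one $N\times N$ matrix per decoding group. With $L\le K$ linear power constraints, it follows that groups of $N^2+L-1$ users and
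\[
K-\lfloor (K-L)/N^2\rfloor
\]
slots suffice. We then find the exact worst-case number of slots for each convex, downward closed constraint on the users' powers. For almost every channel, we show that the limit on ties holds at \emph{every} optimum of a strictly decreasing smooth objective. Finally, we treat the Gaussian broadcast channel (GBC), an extension suggested in the conclusion of~\cite{CGY}. There the dependence on $L$ disappears.

Section~\ref{sec:model} gives the model, and Section~\ref{sec:linear} reviews linear objectives. Section~\ref{sec:main} contains the strengthened characterization. Section~\ref{sec:exact} determines the number of slots, and Section~\ref{sec:bc} treats the GBC. The longer proofs are in the appendices.

\paragraph*{Notation}
We write $\cK=\{1,\dots,K\}$, $x(S)=\sum_{k\in S}x_k$ and $a^+=\max(a,0)$. Vector inequalities are componentwise, and logarithms are natural. The Hermitian matrices with range in a subspace $U$ form the real space $\Herm(U)$, of dimension $(\dim U)^2$. For a point $q$ of a convex set $X$, let
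\[
V_X(q)=\{\delta: q\pm\varepsilon\delta\in X\text{ for some }\varepsilon>0\}.
\]
This is a linear space. Its dimension, $d_X(q)$, is that of the smallest face of $X$ containing $q$.

\section{System model and optimization}\label{sec:model}
User $k$ has $N_k$ antennas, channel matrix $H_k\in\mathbb{C}^{N\times N_k}$ and input covariance matrix $Q_k\succeq0$. The noise is white with unit variance. The composite covariance matrix $Q=Q_1\oplus\dots\oplus Q_K$ must belong to a nonempty compact set $\cP$. For $S\subseteq\cK$, put
\[
A_S(Q)=\sum_{k\in S}H_kQ_kH_k^\dagger,\qquad F_Q(S)=\log|I+A_S(Q)|.
\]
The linear map $A_S$ will also be applied to indefinite block diagonal matrices. SIC in the order $\pi(1),\dots,\pi(K)$ yields the rate vector $r(Q,\pi)$, in which user $\pi(j)$ has rate
\[
F_Q(\{\pi(i):i\ge j\})-F_Q(\{\pi(i):i>j\}).
\]
An \emph{$M$-slot scheme} consists of durations $\alpha_m>0$ with unit sum, matrices $Q^{(m)}\in\cP$ and orders $\pi_m$, $m=1,\dots,M$. Its rate vector is $\sum_m\alpha_mr(Q^{(m)},\pi_m)$. As in~\cite{CGY}, the power constraints apply in each slot. The rate vectors of all schemes form a compact convex set $\cC$, and the problem is
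\begin{equation}\label{eq:prob}
\min_{x\in\cC}\ f(x).
\end{equation}

Define the polymatroid and its dominant face by
\begin{align*}
\cR(Q)&=\{x\ge0: x(S)\le F_Q(S)\text{ for all }S\subseteq\cK\},\\
\cD(Q)&=\{x\in\cR(Q):x(\cK)=F_Q(\cK)\}.
\end{align*}
A set $S$ is \emph{tight} for $x$ if $x(S)=F_Q(S)$. An ordered partition $\cB=(B_1,\dots,B_G)$ of $\cK$ into nonempty \emph{groups} has \emph{tails} $T_g=B_g\cup\dots\cup B_G$, with $T_{G+1}=\emptyset$. Let $\Phi(Q,\cB)$ be the face of $\cD(Q)$ on which all the tails are tight. We use three standard facts~\cite{TH,Fuj}.
\begin{itemize}
\item[(F1)] $\cD(Q)$ is the convex hull of the vectors $r(Q,\pi)$. For each $x\in\cR(Q)$ there is $y\in\cD(Q)$ with $y\ge x$.
\item[(F2)] Unions and intersections of sets that are tight for $x\in\cR(Q)$ are tight.
\item[(F3)] $\Phi(Q,\cB)$ is the product over $g$ of the dominant faces of the polymatroids $S\mapsto F_Q(S\cup T_{g+1})-F_Q(T_{g+1})$, $S\subseteq B_g$.
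\end{itemize}

By (F3), each point of $\Phi(Q,\cB)$ is achieved without time-sharing by decoding $B_1,\dots,B_G$ in turn, each group jointly. It is also achieved by SIC with orders that \emph{respect} $\cB$, that is, that vary only within the groups. The $g$-th factor has dimension at most $|B_g|-1$, so group $g$ needs at most $|B_g|$ internal orders. Superposing the switching instants of the groups gives a scheme with at most
\begin{equation}\label{eq:slots}
1+\sum_g(|B_g|-1)=K-G+1
\end{equation}
slots, all of which use $Q$.

\section{Problems with linear rate objectives}\label{sec:linear}
Let $w\in\R^K$ take the distinct values $\omega_1<\dots<\omega_n$. Put $\omega_0=0$, define the level sets $S_j=\{k:w_k\ge\omega_j\}$, and let
\[
W(w,Q)=\sum_{j=1}^n(\omega_j-\omega_{j-1})F_Q(S_j).
\]
Since $S_1=\cK$, every $x\in\cD(Q)$ satisfies
\begin{equation}\label{eq:greedy}
w\cdot x=\sum_j(\omega_j-\omega_{j-1})\,x(S_j)\le W(w,Q),
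\end{equation}
with equality if and only if all the level sets are tight. Decoding in increasing order of the weights gives equality. Hence the maximum of $w\cdot x$ over $\cC$ is the value of
\begin{equation}\label{eq:wsr}
\max_{Q\in\cP}\ W(w,Q).
\end{equation}

For continuously differentiable $f$, the next proposition is~\cite[Theorem~1]{CGY}. The extension to nonsmooth objectives, such as max-min fairness, is routine. Here $\partial f$ is Clarke's subdifferential, which is the usual one when $f$ is convex.

\begin{proposition}\label{prop:cgy}
Let $f$ be Lipschitz near the rate vector $x^*$ of a scheme. If $x^*$ solves~\eqref{eq:prob}, then there is $w\in-\partial f(x^*)$ such that, in every slot, the level sets of $w$ are tight for $r(Q^{(m)},\pi_m)$ and $Q^{(m)}$ solves~\eqref{eq:wsr}. If $f$ is convex, the converse holds.
\end{proposition}
\begin{proof}
By~\eqref{eq:greedy}, the conditions on the slots say exactly that $x^*$ maximizes $w\cdot x$ over $\cC$. At a minimizer, $-\partial f(x^*)$ meets the normal cone of the convex set $\cC$~\cite[Sec.~2.4]{Clarke}, which gives necessity. For convex $f$, we have $f(x)\ge f(x^*)-w\cdot(x-x^*)\ge f(x^*)$ on $\cC$.
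\end{proof}

\section{Problems with nonlinear rate objectives}\label{sec:main}
From now on, $\cP$ is convex. We consider the two cases singled out in~\cite[Sec.~IV-C]{CGY}.

\paragraph*{Case I} The objective is nonincreasing in each rate.

\paragraph*{Case II} The objective is arbitrary, and replacing any block $Q_k$ of a matrix in $\cP$ by zero gives a matrix in $\cP$.

\subsection{Characterization of the optimum transmission parameters}
For an ordered partition $\cB$, let
\[
\Lambda(\Delta)=\big(A_{B_1}(\Delta),\dots,A_{B_G}(\Delta)\big)
\]
list the contributions of the groups to the received covariance.

\begin{theorem}\label{thm:main}
Suppose that Case I or Case II holds, and let $x^o\ne0$ solve~\eqref{eq:prob}. There are a solution $x^*\ge x^o$, an ordered partition $\cB$, and a matrix $Q^*=t\hat Q\in\cP$ with $\hat Q\in\cP$ and $0<t\le1$, such that
\begin{enumerate}
\item $x^*\in\Phi(Q^*,\cB)$, and each user with zero rate forms a group by itself;
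\item $\Lambda$ is injective on $V_\cP(\hat Q)$, and $\Lambda(\hat Q)\notin\Lambda(V_\cP(\hat Q))$;
\item if $f$ is Lipschitz near $x^*$, then some $w\in-\partial f(x^*)$ is constant on each group and nondecreasing from $B_1$ to $B_G$, and $Q^*$ solves~\eqref{eq:wsr} for this $w$.
\end{enumerate}
In Case I one can take $t=1$, and in Case II one can take $x^*=x^o$. If $s$ users have positive rate, then $x^*$ is achieved with the single matrix $Q^*$ in at most
\begin{equation}\label{eq:main}
s-\lfloor d_\cP(\hat Q)/N^2\rfloor
\end{equation}
slots.

Conversely, let $f$ be convex and finite near a point $x^*\in\Phi(Q^*,\cB)$, where $Q^*\in\cP$. If a vector $w$ as in 3) exists, then $x^*$ is optimum.
\end{theorem}
\begin{proof}
We choose an extreme point among the matrices that support $x^*$, and form the groups from a maximal chain of tight sets. See Appendix~\ref{app:main}.
\end{proof}

The third condition is that of Proposition~\ref{prop:cgy}, and it is known that concavity allows one covariance matrix to be used~\cite{YRBC}. The new part is the second condition, which forces the groups to be numerous. The first two conditions require no regularity of $f$. In particular, in Case II they apply to every nonzero point of $\cC$.

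\subsection{Linear power constraints}
Sum-power, individual, per-antenna and interference constraints all lead to sets of the form
\begin{equation}\label{eq:linP}
\cP=\{Q\succeq0:\tr(C_\ell Q)\le P_\ell,\ \ell=1,\dots,L\}.
\end{equation}

\begin{corollary}\label{cor:lin}
If $\cP$ is given by~\eqref{eq:linP}, the parameters in Theorem~\ref{thm:main} satisfy
\begin{equation}\label{eq:rank}
\sum_{g=1}^G\Big(\sum_{k\in B_g}(\rank Q_k^*)^2-N^2\Big)^+\le L-1.
\end{equation}
Hence each group has at most $N^2+L-1$ users, and $K-\lfloor(K-L)^+/N^2\rfloor$ slots suffice.
\end{corollary}
\begin{proof}
Let $E=\bigoplus_k\Herm(\operatorname{range}\hat Q_k)$, let $E_0$ be the kernel of $\Lambda$ in $E$, and let $c(\Delta)=(\tr C_\ell\Delta)_{\ell\le L}$. Every $\Delta\in E$ with $c(\Delta)=0$ lies in $V_\cP(\hat Q)$. By condition 2), $c$ is therefore injective on $E_0$. Moreover $c(\hat Q)\notin c(E_0)$, because $c(\Delta)=c(\hat Q)$ with $\Delta\in E_0$ would give $\hat Q-\Delta\in V_\cP(\hat Q)$ and $\Lambda(\hat Q-\Delta)=\Lambda(\hat Q)$. Thus $\dim E_0\le L-1$.

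The space $E_0$ is the direct sum of the kernels of the maps $A_{B_g}$ on their own blocks. Each of these maps takes values in a space of dimension $N^2$, which gives~\eqref{eq:rank}. In a group with more than one user, all ranks are positive. Hence $\sum_g(|B_g|-N^2)^+\le L-1$, so that $K\le GN^2+L-1$. The last claim follows from~\eqref{eq:slots}.
\end{proof}

\subsection{Illustrative examples}
Consider a sum-power constraint, so that $L=1$. For $N=1$, the groups are singletons, and we recover the classical fact that one decoding order suffices. For $N=2$ and $K=100$, any point of $\cC$ is achieved by decoding at most four users at a time. With SIC, each user needs at most four different code rates, and 76 slots suffice. This holds for any channel matrices and any numbers of transmit antennas.

Convexity of $\cP$ cannot be dropped. If only one user may transmit in each slot, then giving all users positive rates requires $K$ slots, even for $N=1$.

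Theorem~\ref{thm:main} does not assume that~\eqref{eq:wsr} has a unique solution. Such uniqueness is asserted for Cases I and II in~\cite[Sec.~IV-C]{CGY}, but it can fail. For two identical scalar users with equal positive weights and a sum-power constraint, every division of the power is optimum. We show next that such examples are exceptional.

\subsection{A condition satisfied by every optimum}
Call $\cW\subset\R_+^K$ a \emph{power region} if it is compact, convex, different from $\{0\}$, and downward closed, meaning that $0\le q\le p\in\cW$ implies $q\in\cW$. The set
\[
\cP_\cW=\{Q\succeq0:(\tr Q_1,\dots,\tr Q_K)\in\cW\}
\]
falls under Case II.

\begin{theorem}\label{thm:generic}
Let $\cP=\cP_\cW$, where the power region $\cW$ is a polytope. For Lebesgue almost every $(H_1,\dots,H_K)$, the following holds simultaneously for all $w$ with positive entries. Problem~\eqref{eq:wsr} has a unique solution $\hat Q$, and condition 2) of Theorem~\ref{thm:main} holds when the groups are the sets of users with equal weights.
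\end{theorem}
\begin{proof}
The proof applies the transversality theorem to the first-order conditions of~\eqref{eq:wsr}. See Appendix~\ref{app:generic}.
\end{proof}

For these channels, let $f$ be any continuously differentiable objective with negative partial derivatives. By Proposition~\ref{prop:cgy}, every optimum scheme uses the same matrix in all its slots. Its sets of tied users obey~\eqref{eq:rank}, since that inequality was derived from condition 2) alone. In particular, under a sum-power constraint, no more than $N^2$ active users have the same partial derivative at an optimum.

\section{The exact number of slots}\label{sec:exact}
The bound~\eqref{eq:main} is sharp for each power region separately. Let $s(p)$ be the number of positive entries of $p$, and define
\begin{equation}\label{eq:M}
M(\cW,N)=\max_{p\in\cW}\Big(s(p)-\big\lfloor d_\cW(p)/N^2\big\rfloor\Big).
\end{equation}

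\begin{theorem}\label{thm:exact}
Fix $N$, $N_1,\dots,N_K$ and a power region $\cW$, and let $\cP=\cP_\cW$.
\begin{enumerate}
\item For all channel matrices, every point of $\cC$ is achieved with one composite covariance matrix and at most $M(\cW,N)$ slots.
\item There are channel matrices and a weighted proportional fairness objective for which every optimum scheme has at least $M(\cW,N)$ slots, even if its slots use different covariance matrices.
\end{enumerate}
\end{theorem}
\begin{proof}
The zero vector needs one slot. For any other point, take $\hat Q$ from Theorem~\ref{thm:main} and put $p_k=\tr\hat Q_k$. Then $s\le s(p)$. Each $\delta\in V_\cW(p)$ vanishes where $p$ does, and $\delta\mapsto\bigoplus_k(\delta_k/p_k)\hat Q_k$, with zero blocks where $p_k=0$, embeds $V_\cW(p)$ in $V_\cP(\hat Q)$. Hence~\eqref{eq:main} is at most~\eqref{eq:M}.

For the second part, we construct a channel for which~\eqref{eq:wsr} forces a unique power vector and the optimum face has dimension $M(\cW,N)-1$. See Appendix~\ref{app:exact}.
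\end{proof}

\begin{remark}\label{rem:sharp}
$\ $
\begin{enumerate}
\item Divide the users into $L$ nonempty clusters, each with its own positive sum-power budget. A positive vector $p$ that exhausts all the budgets has $d_\cW(p)=K-L$. Together with Corollary~\ref{cor:lin}, this gives
\[
M(\cW,N)=K-\lfloor(K-L)/N^2\rfloor.
\]
Thus the number of slots in the corollary is optimal for all $K$, $N$ and $L$. For individual constraints, $L=K$, and no saving over $K$ slots is possible.
\item The group size $N^2$ under a sum-power constraint is also optimal. For $K=N^2$, some rate vector needs $K$ slots. By~\eqref{eq:slots}, it lies in no face $\Phi(Q,\cB)$ with two or more groups.
\item The lower bound is robust. By compactness, the channels for which every point of $\cC$ is matched or exceeded with fewer than $M(\cW,N)$ slots form a closed set. The channel of Appendix~\ref{app:exact} lies outside this set, and hence so does a neighborhood of it.\hfill$\Box$
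\end{enumerate}
\end{remark}

\section{The broadcast channel}\label{sec:bc}
Now let a transmitter with $N$ antennas serve $K$ users through the matrices $H_k^\dagger$, with unit white noise. In a slot of dirty-paper coding (DPC) with covariance matrices $\Sigma_k\succeq0$ and order $\pi$, user $k=\pi(j)$ is interfered with by $\pi(1),\dots,\pi(j-1)$ and has rate
\[
\log\frac{|I+H_k^\dagger(\sum_{i\le j}\Sigma_{\pi(i)})H_k|}{|I+H_k^\dagger(\sum_{i<j}\Sigma_{\pi(i)})H_k|}.
\]
The \emph{total covariance} of the slot is $\sum_k\Sigma_k$. DPC with time-sharing achieves the capacity region~\cite{WSS}.

\begin{theorem}\label{thm:bc}
Suppose that a DPC scheme with time-averaged total covariance $\bar\Sigma$ achieves rates at least $x\ge0$. Then $x$ is achieved by a DPC scheme with at most
\begin{equation}\label{eq:bc}
K-\lfloor(K-1)/N^2\rfloor
\end{equation}
slots, all with the same total covariance $\Sigma'\preceq\bar\Sigma$, whose orders respect one partition into groups of at most $N^2$ users.

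Conversely, let $K>N$, and let $\cS$ be a compact convex set of positive semidefinite matrices that contains a positive definite matrix. For some channel with single-antenna users, there is a rate vector that is achievable with total covariance in $\cS$ in every slot, but not with fewer than~\eqref{eq:bc} slots. This remains so if only the time-averaged total covariance must lie in $\cS$.
\end{theorem}
\begin{proof}
We replace the matrix constraint by one weighted sum-power constraint and apply Corollary~\ref{cor:lin} to the dual GMAC. A differentiability argument shows that all slots have the required total covariance. See Appendix~\ref{app:bc}.
\end{proof}

Thus, for $K>N$, the exact worst-case number of DPC slots is the same under a sum-power constraint, per-antenna constraints, or any number of additional interference constraints. In the GMAC, by contrast, it grows with the number of constraints.

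\section{Conclusion}
We strengthened the optimality condition of~\cite{CGY} for convex power constraints by limiting the groups within which the decoding order varies. This gave the optimal group size $N^2$ under a sum-power constraint, the exact worst-case number of slots for every power region of the GMAC, and the exact number for the GBC with $K>N$. Our lower bound for the GMAC uses the requirement, taken from~\cite{CGY}, that the power constraints hold in every slot. If they need only hold on average, our upper bounds remain valid, but we have not determined the exact number of slots under several constraints.

\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\paragraph*{Step 1: the covariance matrix}
In Case I, let $x^*$ maximize $x(\cK)$ over $\{x\in\cC:x\ge x^o\}$. It is optimum, and no other point of $\cC$ is at least $x^*$. In Case II, let $x^*=x^o$. For $0\le\tau\le1$, put
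\[
\cF_\tau=\{Q\in\tau\cP:x^*\in\cR(Q)\}.
\]
Since $F_Q(S)$ is continuous and concave in $Q$, these sets are compact and convex. For the same reason, $\cF_1$ contains the time average of the covariance matrices of any scheme that achieves $x^*$.

In Case I, set $t=1$. In Case II, let $t$ be the least $\tau$ with $\cF_\tau\ne\emptyset$. It exists by compactness, it is positive because $x^*\ne0$, and $t\cP\subseteq\cP$ because $0\in\cP$. In both cases, let $Q^*=t\hat Q$ be an extreme point of $\cF_t$ at which the trace is minimum over $\cF_t$.

We claim that $x^*\in\cD(Q^*)$. In Case I, this follows from (F1) and the choice of $x^*$. In Case II, the set $\{k\}$ is tight if $Q_k^*=0$. If $Q_k^*\ne0$ and $k$ belongs to no tight set, then scaling $Q_k^*$ down slightly keeps the matrix in $\cF_t$ and lowers the trace, which is impossible. So the tight sets cover $\cK$, and $\cK$ is tight by (F2). This argument used only $\cF_1\ne\emptyset$, so it also shows that
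\begin{equation}\label{eq:union}
\cC=\bigcup_{Q\in\cP}\cR(Q)\quad\text{in Case II.}
\end{equation}

\paragraph*{Step 2: the groups}
If $f$ is Lipschitz near $x^*$, take $w$ from Proposition~\ref{prop:cgy}. Then
\[
w\cdot x^*\le W(w,Q^*)\le\max_{x\in\cC}w\cdot x=w\cdot x^*.
\]
Hence $Q^*$ solves~\eqref{eq:wsr}, and the level sets of $w$ are tight. Choose a maximal chain of tight sets
\[
\cK=T_1\supsetneq\dots\supsetneq T_G\supsetneq T_{G+1}=\emptyset
\]
that includes these level sets. If $f$ is not Lipschitz near $x^*$, choose any maximal chain. Put $B_g=T_g\setminus T_{g+1}$. Then $x^*\in\Phi(Q^*,\cB)$, and condition 3) holds.

If $S$ is tight, then so is $(S\cap T_g)\cup T_{g+1}$, by (F2). By maximality, this set is $T_g$ or $T_{g+1}$. Therefore \emph{every tight set is a union of groups}.

Since $x_k^*\ge F_{Q^*}(\cK)-F_{Q^*}(\cK\setminus\{k\})$, a user with $x_k^*=0$ has $A_{\{k\}}(Q^*)=0$. Then $\{k\}$ is tight, and so it is a group. This proves condition 1).

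\paragraph*{Step 3: perturbations}
Suppose that $Q'\succeq0$ is sufficiently close to $Q^*$ and that $A_{B_g}(Q')\succeq A_{B_g}(Q^*)$ for all $g$. Then $x^*\in\cR(Q')$. Indeed, the tight constraints involve only unions of groups, and the others remain strict by continuity.

Let $\Delta\in V_\cP(\hat Q)$, and let $\varepsilon>0$ be small. If $\Lambda(\Delta)=0$, both matrices $t(\hat Q\pm\varepsilon\Delta)$ lie in $\cF_t$. As $Q^*$ is extreme, $\Delta=0$.

If $\Lambda(\Delta)=\Lambda(\hat Q)$, then $Q'=t(\hat Q+\varepsilon\Delta)\in t\cP$ satisfies $\Lambda(Q')=(1+\varepsilon)\Lambda(Q^*)$. In Case I, we get $x^*\in\cR(Q')$ and $x^*(\cK)<F_{Q'}(\cK)$. By (F1), this contradicts the choice of $x^*$. In Case II, the matrix $Q'/(1+\varepsilon)$ lies in $\cF_{t/(1+\varepsilon)}$, which contradicts the choice of $t$. This proves condition 2).

\paragraph*{Step 4: the number of slots}
Let $G_+=G-(K-s)$ be the number of groups with positive rates. If $x_k^*=0$ and $\Delta\in V_\cP(\hat Q)$, then $A_{\{k\}}(\hat Q)=0$ and $A_{\{k\}}(\hat Q\pm\varepsilon\Delta)\succeq0$, so $A_{\{k\}}(\Delta)=0$. Thus $\Lambda(V_\cP(\hat Q))$ and $\Lambda(\hat Q)$ lie in a space of dimension $G_+N^2$. Condition 2) gives $d_\cP(\hat Q)+1\le G_+N^2$, that is, $G_+\ge\lfloor d_\cP(\hat Q)/N^2\rfloor+1$. By~\eqref{eq:slots}, $s-G_++1$ slots suffice, which yields~\eqref{eq:main}.

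\paragraph*{Converse}
The level sets of $w$ are tails of $\cB$, so they are tight. Hence $w\cdot x^*=W(w,Q^*)=\max_{x\in\cC}w\cdot x$, and the subgradient inequality shows that $x^*$ is optimum.

\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
Transversality is a standard way to prove generic nondegeneracy in semidefinite programming~\cite{AHO}. We use the following theorem~\cite[Ch.~2]{GP}: if a smooth map $\Psi(H,\theta)$ is transversal to a submanifold $\mathcal Z$, then $\Psi(H,\cdot)$ is transversal to $\mathcal Z$ for almost every $H$.

Fix a partition $\cB$, and let $g(k)$ be the group of user $k$. Fix also the direction space $T$ of a face of $\cW$, and a rank for each user. Let $\theta=(Y_1,\dots,Y_G,\lambda)$ range over the tuples with $Y_g\succ0$ of size $N\times N$ and $\lambda\in T^\perp$ with positive entries. Define
\[
\Psi(H,\theta)=\big(\lambda_kI-H_k^\dagger Y_{g(k)}H_k\big)_{k\in\cK}.
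\]
Let $\mathcal Z$ be the manifold of tuples of Hermitian matrices with the chosen ranks. At a tuple with kernels $U_k$, its normal space is $\bigoplus_k\Herm(U_k)$. For $X_k\in\Herm(U_k)$, the variation $\delta H_k=H_kX_k$ changes the $k$-th component of $\Psi$ by $-2\lambda_kX_k$ to first order. Hence $\Psi$ is transversal to $\mathcal Z$. There are finitely many choices of $\cB$, $T$ and the ranks. So, for almost every $H$, all the maps $\Psi(H,\cdot)$ are transversal and all $H_k\ne0$. Fix such an $H$.

Let $w$ be positive, and group the users by equal weights, in increasing order. Suppose that $Q$ and $Q'$ solve~\eqref{eq:wsr}. Put $\bar Q=(Q+Q')/2$, $\Delta=Q-Q'$, $p_k=\tr\bar Q_k$ and $T=V_\cW(p)$. Then $(\tr\Delta_k)_k\in T$. Strict concavity of $\log|\cdot|$ gives $A_{S_j}(\Delta)=0$ for all $j$, so $\Lambda(\Delta)=0$.

The gradient of $W$ with respect to $Q_k$ at $\bar Q$ is $H_k^\dagger Y_{g(k)}H_k$, where
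\begin{equation}\label{eq:Y}
Y_g=\sum_{j\le g}(\omega_j-\omega_{j-1})\big(I+A_{S_j}(\bar Q)\big)^{-1}\succ0.
\end{equation}
Let $\lambda_k>0$ be the largest eigenvalue of this gradient and $U_k$ its eigenspace. The matrix $\bar Q$ maximizes over $\cP_\cW$ the linearization of $W$ at $\bar Q$. Therefore $\operatorname{range}\bar Q_k\subseteq U_k$, and $p$ maximizes $\lambda\cdot q$ over $\cW$. It follows that $\Delta_k\in\Herm(U_k)$ and $\lambda\in T^\perp$.

Thus $\Delta$ is normal to the manifold $\mathcal Z$ that passes through $\Psi(H,\theta)$. Its inner product with any first-order variation of $\Psi$ in $\theta$ is
\[
\sum_k\delta\lambda_k\tr\Delta_k-\sum_g\tr\big(\delta Y_g\,A_{B_g}(\Delta)\big)=0.
\]
Transversality forces $\Delta=0$, so the solution $\hat Q$ is unique.

Finally, let $\Delta\in V_\cP(\hat Q)$. If $\Lambda(\Delta)=0$, then $\hat Q+\varepsilon\Delta$ is a solution for small $\varepsilon>0$, so $\Delta=0$. If $\Lambda(\Delta)=\Lambda(\hat Q)$, then $\hat Q+\varepsilon\Delta$ has a larger objective than $\hat Q$, since $A_\cK(\hat Q)\ne0$. This is impossible, and condition 2) follows.

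\section{Proof of the lower bound in Theorem~\ref{thm:exact}}\label{app:exact}
Fix unit vectors $v_1,\dots,v_{N^2}\in\mathbb{C}^N$ such that the matrices $v_iv_i^\dagger$ are linearly independent, no two vectors are orthogonal, and any $N$ of them are linearly independent. Before normalization, each requirement fails only on the zero set of a nonzero real polynomial, so such vectors exist.

\begin{lemma}\label{lem:dim}
Suppose that $A_{\{k\}}(Q)=a_ka_k^\dagger$ with $a_k\ne0$ for all $k$. Join two users $j,k\in B_g$ if $a_j^\dagger Xa_k\ne0$, where $X=(I+A_{T_{g+1}}(Q))^{-1}$. If every group is connected, then some point of $\Phi(Q,\cB)$ is not a convex combination of fewer than $K-G+1$ vectors of the form $r(Q,\pi)$.
\end{lemma}
\begin{proof}
Take an order that respects $\cB$ and places two joined users $j,k$ last in their group. Exchanging them changes the rate vector by $\pm\kappa(e_j-e_k)$, where
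\[
\kappa=-\log\Big(1-\frac{|a_j^\dagger Xa_k|^2}{(1+a_j^\dagger Xa_j)(1+a_k^\dagger Xa_k)}\Big)>0.
\]
By connectivity, these directions span a space of dimension $K-G$. The convex hull of $K-G$ points has smaller dimension, and finitely many such hulls cannot cover $\Phi(Q,\cB)$.
\end{proof}

\paragraph*{Step 1: a maximal power vector}
Let $p^o$ attain the maximum in~\eqref{eq:M}. Let $p$ be an extreme point of $\{q\in\cW:q\ge p^o\}$ that maximizes $q(\cK)$ over this set. Then $p$ is maximal in $\cW$, and $s(p)\ge s(p^o)$.

For $\delta\in V_\cW(p)$, let $\delta'$ be obtained by setting $\delta_k$ to zero wherever $p_k>p_k^o$. For small $\varepsilon$, we have $0\le p^o\pm\varepsilon\delta'\le p\pm\varepsilon\delta$, so $\delta'\in V_\cW(p^o)$. If $\delta'=0$, then $\delta=0$, since $p$ is extreme. Hence $d_\cW(p)\le d_\cW(p^o)$, and $p$ also attains the maximum.

We give zero channel matrices to the users with $p_k=0$ and remove them. Since $\cW$ is downward closed, its projection on the remaining coordinates equals its intersection with that coordinate subspace. We may therefore assume that $s(p)=K$. Put $d=d_\cW(p)$, and note that $d<K$ by maximality. We must show that $K-\lfloor d/N^2\rfloor$ slots can be necessary.

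\paragraph*{Step 2: a supporting vector}
Choose a set $J$ of $d$ coordinates on which $V_\cW(p)$ projects injectively. We will find $p'\in\cW$ and $c$, both with positive entries, such that for all $q\in\cW$,
\begin{equation}\label{eq:expose}
\begin{gathered}
c\cdot q\le c\cdot p',\\
c\cdot q=c\cdot p'\text{ and }q_J=p'_J\ \Longrightarrow\ q=p'.
\end{gathered}
\end{equation}
The argument is a variant of the classical approximation of extreme points by exposed points.

The vector $y^o=p_{J^c}$ is a maximal and extreme point of $\cY=\{y:(p_J,y)\in\cW\}$. Let $\cY_0$ be the compact set of points of $\cY$ with a zero entry. If $y^o\le y\in\operatorname{conv}\cY_0$, then maximality gives $y=y^o$, and extremality gives $y^o\in\cY_0$, which is false. We can therefore separate $y^o$ strictly from the closed convex set $\operatorname{conv}\cY_0-\R_+^{J^c}$. The separating vector is nonnegative, and a small perturbation gives a positive vector $b$ with
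\[
\gamma=b\cdot y^o-\max_{y\in\cY_0}b\cdot y>0.
\]
Let $\psi(q)=\|q_{J^c}\|^2+q(J)$, and choose $\eta>0$ with $\eta\psi<\gamma$ on $\cW$. For $\rho>0$, let $q^\rho$ maximize over $\cW$ the function
\[
\varphi_\rho(q)=b\cdot q_{J^c}+\eta\psi(q)-\rho\sum_{k\in J}\big((p_k-q_k)^+\big)^2.
\]
We have $\varphi_\rho(q^\rho)\ge\varphi_\rho(p)\ge b\cdot y^o$. So any limit point $q$ of $q^\rho$, as $\rho\to\infty$, satisfies $q_J\ge p_J$ and $b\cdot q_{J^c}>b\cdot y^o-\gamma$. Thus $q_{J^c}\in\cY\setminus\cY_0$, and $q$ has positive entries.

Fix $\rho$ such that $p'=q^\rho$ has positive entries, and put $c=\nabla\varphi_\rho(p')$. This vector is positive, and the first line of~\eqref{eq:expose} is the first-order optimality condition. If $c\cdot q=c\cdot p'$ and $q_J=p'_J$, then $\varphi_\rho(q)=\varphi_\rho(p')+\eta\|q-p'\|^2$. This gives the second line.

\paragraph*{Step 3: the channel}
Let $G=\lfloor d/N^2\rfloor+1$, and pick $j_0\notin J$. Divide the $d+1$ users of $J\cup\{j_0\}$ into $G$ nonempty groups of at most $N^2$ users. Assign each of them a vector $u_k\in\{v_1,\dots,v_{N^2}\}$, with distinct vectors within each group. Add all remaining users to the group of $j_0$, with $u_k=u_{j_0}$. Set $w_k=g$ for $k\in B_g$.

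Let the first column of $H_k$ be $\sqrt{\varepsilon z_k}\,u_k$, with $\varepsilon,z_k>0$ to be chosen, and let its other columns be zero. The rates then depend on $Q$ only through $q_k=[Q_k]_{11}$, and $q$ ranges exactly over $\cW$. We write $q$ in place of $Q$. The objective of~\eqref{eq:wsr} is $W(q)=\sum_g\log|I+A_{T_g}(q)|$, and for $k\in B_g$,
\[
\frac{\partial W}{\partial q_k}(p')=\varepsilon z_k\,u_k^\dagger Y_gu_k,\qquad
Y_g=\sum_{j\le g}\big(I+A_{T_j}(p')\big)^{-1}.
\]
Consider the equations $z_ku_k^\dagger Y_gu_k=c_k$ in the unknowns $z_k$. They are smooth in $(\varepsilon,z)$, and at $\varepsilon=0$ they read $gz_k=c_k$. By the implicit function theorem, they have a bounded positive solution for all small $\varepsilon>0$. Then $\nabla W(p')=\varepsilon c$. For small $\varepsilon$, any two users of a group are also joined in the sense of Lemma~\ref{lem:dim}, because no two of the $v_i$ are orthogonal. Fix such an $\varepsilon$.

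By concavity and~\eqref{eq:expose}, every $q\in\cW$ satisfies
\[
W(q)\le W(p')+\varepsilon c\cdot(q-p')\le W(p').
\]
If equality holds throughout, then $c\cdot q=c\cdot p'$, and strict concavity of $\log|\cdot|$ gives $A_{T_g}(q)=A_{T_g}(p')$ for all $g$. Hence
\[
\sum_{k\in B_g}z_k(q_k-p_k')\,u_ku_k^\dagger=0\quad\text{for all }g.
\]
No user of $J$ shares its vector with another member of its group, so linear independence gives $q_J=p'_J$. By~\eqref{eq:expose}, $q=p'$. Thus $p'$ is the only maximizer of $W$.

\paragraph*{Step 4: the objective}
Take $x\in\Phi(p',\cB)$ from Lemma~\ref{lem:dim}. Its entries are positive, and it maximizes $w\cdot y$ over $y\in\cC$. The objective
\[
f(y)=-\sum_kw_kx_k\log y_k
\]
is strictly convex and has gradient $-w$ at $x$, so $x$ is its unique minimizer. Any scheme with rates at least $x$ must achieve $x$ exactly and maximize the weighted sum rate in every slot. All its slots therefore use $q=p'$. By Lemma~\ref{lem:dim}, it has at least $K-G+1=K-\lfloor d/N^2\rfloor$ slots.

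\section{Proof of Theorem~\ref{thm:bc}}\label{app:bc}
We use the duality theorem of~\cite{VJG}. For each order, any covariance matrices of the GMAC with channels $H_k$ can be transformed into covariance matrices of the GBC with channels $H_k^\dagger$, and conversely, with the same rates and no larger total power. Replacing $H_k$ by $Z^{-1/2}H_k$, where $Z\succ0$, gives the same correspondence between the GMAC with noise covariance $Z$ and the GBC in which total covariance $\Sigma$ costs $\tr(Z\Sigma)$; see also~\cite{Zhang}. A subscript $Z$ refers to this GMAC.

For $w\ge0$, let $\Omega(w,Z)$ be the supremum of $w\cdot r-\tr(Z\Sigma)$ over single DPC slots with rate vector $r$ and total covariance $\Sigma$. By duality,
\begin{equation}\label{eq:Omega}
\Omega(w,Z)=\max_{Q\succeq0}\ \big(W_Z(w,Q)-\tr Q\big),
\end{equation}
where $W_Z(w,Q)=\sum_j(\omega_j-\omega_{j-1})\log\big(|Z+A_{S_j}(Q)|/|Z|\big)$. The maximizers are bounded, locally uniformly in $Z$. By strict concavity, they all have the same $A_{S_j}(Q)$ for each $j$ with a nonzero coefficient. Danskin's theorem~\cite{Danskin} then shows that the convex function $\Omega(w,\cdot)$ is differentiable, with negative gradient
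\[
\Sigma(w,Z)=\sum_j(\omega_j-\omega_{j-1})\Big(Z^{-1}-\big(Z+A_{S_j}(Q)\big)^{-1}\Big).
\]
Suppose that $\Sigma$ is the average total covariance of a scheme with rates at least $y$, or a limit of such matrices. Then $w\cdot y-\tr(Z'\Sigma)\le\Omega(w,Z')$ for all $Z'\succ0$. Differentiating at a point of equality gives
\begin{equation}\label{eq:unique}
w\cdot y-\tr(Z\Sigma)=\Omega(w,Z)\ \Longrightarrow\ \Sigma=\Sigma(w,Z).
\end{equation}

\subsection{Proof of the direct part}
Switching off the users with $x_k=0$ lowers no other rate and does not increase the total covariance. They can be treated as singleton groups, and~\eqref{eq:bc} is nondecreasing in $K$. We may thus assume that all $x_k>0$, and hence that all $H_k\ne0$.

Let $\Gamma$ be the closure of the set of average total covariances of schemes with rates at least $x$. It is convex and contains $\bar\Sigma$. For $\rho>0$, let $\Sigma^\rho$ minimize
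\[
\tr\Sigma+\rho\,\|(\Sigma-\bar\Sigma)_+\|_F^2
\]
over $\Gamma$, where $(\cdot)_+$ is the positive part of a Hermitian matrix. Comparison with $\bar\Sigma$ gives
\begin{equation}\label{eq:pen}
\tr\Sigma^\rho+\rho\,\|(\Sigma^\rho-\bar\Sigma)_+\|_F^2\le\tr\bar\Sigma.
\end{equation}
The function being minimized is differentiable, with gradient $Z=I+2\rho(\Sigma^\rho-\bar\Sigma)_+\succ0$ at $\Sigma^\rho$. Hence $\Sigma^\rho$ minimizes $\tr(Z\Sigma)$ over $\Gamma$.

Let $\mu(y)=\min\{\tr Q:y\in\cR_Z(Q)\}$. This function is finite, convex and nondecreasing on $\R_+^K$, so it has a subgradient $w\ge0$ at $x$. By~\eqref{eq:Omega},
\[
\Omega(w,Z)=\sup_{y\ge0}\big(w\cdot y-\mu(y)\big)=w\cdot x-\mu(x).
\]
Apply~\eqref{eq:union} and Corollary~\ref{cor:lin} to the GMAC with noise covariance $Z$ and sum power $\mu(x)$. We obtain a scheme for $x$ with at most~\eqref{eq:bc} slots, whose orders respect a partition into groups of at most $N^2$ users. Transform each slot into a DPC slot, with rate vector $r^{(m)}$ and total covariance $\Sigma^{(m)}$. Then $\tr(Z\Sigma^{(m)})\le\mu(x)$.

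Each number $w\cdot r^{(m)}-\tr(Z\Sigma^{(m)})$ is at most $\Omega(w,Z)$, and their time average is at least $w\cdot x-\mu(x)=\Omega(w,Z)$. So all of them equal $\Omega(w,Z)$, and~\eqref{eq:unique} gives $\Sigma^{(m)}=\Sigma(w,Z)$ for every $m$. This matrix lies in $\Gamma$, whence $\tr(Z\Sigma^\rho)\le\mu(x)$. Applying~\eqref{eq:unique} to $(x,\Sigma^\rho)$ gives $\Sigma^\rho=\Sigma(w,Z)$. Thus every slot has total covariance $\Sigma^\rho$.

Now let $\rho\to\infty$. By~\eqref{eq:pen}, all the covariance matrices are bounded. Along a subsequence, the number of slots, the partition and the orders are constant, and the durations and covariance matrices converge. The limit scheme achieves $x$, and by~\eqref{eq:pen} its total covariance satisfies $\Sigma'\preceq\bar\Sigma$.

\subsection{Proof of the converse}
The claim is trivial for $N=1$, so let $N\ge2$. Let $\Sigma_0$ maximize $\log|\Sigma|$ over $\cS$. The first-order condition is $\tr(\Sigma_0^{-1}\Sigma)\le N$ on $\cS$. After a linear change of transmit coordinates, we may assume that $I\in\cS$ and that $\tr\Sigma\le N$ on $\cS$.

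Let $G=\lceil K/N^2\rceil$. Put $n=\min(K,N^2)>N$ users in $B_1$, and divide the others into $G-1$ nonempty groups of at most $N^2$ users. Set $w_k=g+1$ on $B_g$. We will choose vectors $a_k$, and we write $A_S=\sum_{k\in S}a_ka_k^\dagger$.

In each group $B_g$ with $g\ge2$, let the $a_k$ be distinct members of $\{\varepsilon v_1,\dots,\varepsilon v_{N^2}\}$. Define the matrix $A$ by
\begin{equation}\label{eq:A}
2\big(I-(I+A)^{-1}\big)+\sum_{g\ge2}\big(I-(I+A_{T_g})^{-1}\big)=I.
\end{equation}
As $\varepsilon\to0$, we have $A\to I$. Fix $\varepsilon>0$ so small that $A-A_{T_2}\succ0$ and that the groups with $g\ge2$ are connected in the sense of Lemma~\ref{lem:dim}. For $B_1$, apply an invertible matrix to $v_1,\dots,v_n$ so that their outer products sum to $A-A_{T_2}$. Then $A_{T_1}=A$. The group $B_1$ is also connected. Otherwise, its vectors would split into two nonempty sets that are orthogonal in some inner product, whereas the dimensions of their spans add up to more than $N$.

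Define $Y_g$ as in~\eqref{eq:Y}, using the matrices $A_{T_j}$. For $k\in B_g$, set $p_k=a_k^\dagger Y_ga_k$ and $H_k=a_k/\sqrt{p_k}$. With powers $p$, user $k$ contributes $a_ka_k^\dagger$ to the received covariance, and every partial derivative of $W_I$ equals one. So $p$ solves~\eqref{eq:Omega} for $Z=I$. It is the only solution, by strict concavity and the linear independence of the matrices $a_ka_k^\dagger$ within each group. By~\eqref{eq:A}, $\Sigma(w,I)=I$.

For each order $\pi$ that respects $\cB$, the DPC slot dual to $(p,\pi)$ attains $\Omega(w,I)$. By~\eqref{eq:unique}, its total covariance is $I\in\cS$. Hence every $x\in\Phi(p,\cB)$ is achievable with total covariance $I$ in each slot, and $\Omega(w,I)=w\cdot x-N$.

Choose $x$ from Lemma~\ref{lem:dim}, and consider any scheme that achieves $x$ with average total covariance in $\cS$. Its average power is at most $N$, so each of its slots attains $\Omega(w,I)$. The dual GMAC slots then solve~\eqref{eq:Omega}, and so all of them use the powers $p$. By Lemma~\ref{lem:dim}, there are at least $K-G+1$ slots, which equals~\eqref{eq:bc}.

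\end{document}
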